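\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\im}{\operatorname{Im}}
\renewcommand{\ker}{\operatorname{Ker}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

\begin{document}
\title[Finite determinacy]{Frobenius actions on local cohomology modules and finite determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

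\begin{abstract}
Let $(R,\fm)$ be a Noetherian local ring of characteristic $p>0$. We prove that if $R$ is $F$-anti-nilpotent, or $F$-full, or $F$-full and $F$-injective, then for some $N$ so is every local ring of characteristic $p$ with the same Hilbert function and the same truncation $R/\fm^N$. This strengthens the deformation theorem of Ma and Quy. When $\widehat R$ is a domain, the dimension can take the place of the Hilbert function. When $R$ is $F$-pure, a bound $N$ depending only on $p$ and the embedding dimension guarantees $F$-anti-nilpotency. No such bound exists for $F$-anti-nilpotent rings in general.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fm)$ be a Noetherian local ring of characteristic $p>0$. Frobenius acts on each module $H^j_{\fm}(R)$, and several classes of singularities are read off from these actions. The ring is \emph{$F$-injective} if the actions are injective, \emph{$F$-full} if their images span, and \emph{$F$-anti-nilpotent} if they are injective modulo every $F$-stable submodule. The last condition implies the other two, and it holds for $F$-pure rings \cite{M14}.

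A property \emph{deforms} if it passes from $R/(x)$ to $R$ whenever $x$ is a regular element. $F$-purity does not deform \cite{F83}, and Schwede and Simpson recently showed that $F$-injectivity does not either \cite{SS26}. In contrast, Ma and Quy \cite[Theorem 4.2, Corollary 5.16]{MQ18}, building on \cite{HMS14}, proved that three properties do deform: $F$-anti-nilpotency, $F$-fullness, and the conjunction of $F$-fullness and $F$-injectivity.

De Stefani and Smirnov \cite{DS24} studied a stronger requirement. A property is \emph{$\fm$-adically stable} if it passes from $R/(x)$ to $R/(x+\varepsilon)$ for all $\varepsilon$ in a high power of $\fm$. They showed that stability implies deformation under mild assumptions. They proved stability for $F$-rationality of $F$-finite rings, and for $F$-injectivity in several cases, including the case where $R/(x)$ is $F$-full. We know of no earlier stability theorem for $F$-anti-nilpotency or $F$-fullness. Duarte \cite{D21,D22} considered a larger class of perturbations: those of an arbitrary ideal that preserve the Hilbert function. He showed that they preserve Betti numbers in any given finite range, as well as the lower local cohomology of generalized Cohen-Macaulay rings.

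We prove that the three properties of Ma and Quy survive all perturbations of this larger class. Call a Noetherian local ring $(R',\fm')$ of characteristic $p$ an \emph{$N$-perturbation} of $R$ if
$$R'/\fm'^N\cong R/\fm^N\quad\text{and}\quad \ell(R'/\fm'^t)=\ell(R/\fm^t)\ \text{ for all }t.$$
No assumption of $F$-finiteness, or on the residue field, is made in the following results.

\begin{theorem}[Theorem \ref{main}, Corollary \ref{domain}]\label{A}
Let $(R,\fm)$ be a Noetherian local ring of characteristic $p>0$. There is an integer $N$ such that the following hold for every $N$-perturbation $R'$ of $R$.
\begin{enumerate}
\item If $R$ is $F$-anti-nilpotent, then $R'$ is $F$-anti-nilpotent.
\item If $R$ is $F$-full, then $R'$ is $F$-full.
\item If $R$ is $F$-full and $F$-injective, then $R'$ has both properties.
\end{enumerate}
If $\widehat R$ is a domain, the equality of Hilbert functions can be weakened to $\dim R'=\dim R$.
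\end{theorem}

In particular the three properties are $\fm$-adically stable, and the theorem of Ma and Quy follows (Corollary \ref{stable}). We also show that the number of $F$-stable submodules cannot increase in (1), and that the Hilbert functions of the local cohomology modules do not change in (2). For $F$-pure rings the bound is uniform.

\begin{theorem}[Theorem \ref{uniform}, Example \ref{nonuniform}]\label{B}
For each prime $p$ and each $n$ there is an integer $N=N(p,n)$ with the following property. If $R$ is an $F$-pure local ring of characteristic $p$ and embedding dimension at most $n$, then every $N$-perturbation of $R$ is $F$-anti-nilpotent. For every $p$ and $n=2p+1$, no such integer exists if $R$ is only assumed to be $F$-anti-nilpotent.
\end{theorem}

The main step is Proposition \ref{key}. Roughly, if a family of stable submodules is flat below degree $t$, then its Frobenius pullback is flat below degree $pt$, and fullness transfers this gain back to the original family. This replaces the argument with surjective elements in \cite[Proposition 3.5]{MQ18}. We take limits using the cataproducts of Schoutens \cite{Sch13}; Sato \cite{Sa18} applied such limits to $F$-pure thresholds. As a result, our bounds $N$ are not effective.

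\section{Definitions and basic properties}

From now on, all local rings are Noetherian of characteristic $p>0$.

\subsection{Frobenius actions}
Let $H$ be a module with a Frobenius action $F$. For a submodule $V$, let $\langle F(V)\rangle$ be the submodule spanned by $F(V)$. Then $V$ is \emph{$F$-stable} if $\langle F(V)\rangle\subseteq V$, and \emph{full} if equality holds. The module $H$ is \emph{anti-nilpotent} if $F$ is injective on $H/V$ for all $F$-stable $V$. Equivalently, all $F$-stable submodules are full \cite[Lemma 2.1]{MQ18}.

\begin{definition}
A local ring $(R,\fm)$ is \emph{almost $F$-full} if the module $H^j_{\fm}(R)/\langle F(H^j_{\fm}(R))\rangle$ has finite length for every $j$.
\end{definition}

$F$-full rings and generalized Cohen-Macaulay rings are almost $F$-full. All these conditions on local cohomology are unaffected by completion. We will use the following published results.

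\begin{theorem}\label{known}
\begin{enumerate}[(i)]
\item \cite[Theorem 4.15]{EH08} A local ring $R$ is $F$-anti-nilpotent if and only if, for every $r\ge0$, each local cohomology module of $R[[T_1,\dots,T_r]]$ at the maximal ideal has finitely many $F$-stable submodules.
\item \cite[Theorem 1.1]{M14} $F$-pure local rings are $F$-anti-nilpotent.
\item \cite{PP75} Fix a finite system of polynomial equations over a complete local ring $(A,\fn)$. For each $c$ there is $c'$ such that every solution modulo $\fn^{c'}$ is congruent modulo $\fn^c$ to an exact solution.
\end{enumerate}
\end{theorem}

\subsection{The dual description}\label{dual}
Let $A=k[[X_1,\dots,X_n]]$, with maximal ideal $\fn$. For a vector or matrix $z$, we write $z^{[p]}$ for its entrywise $p$-th power. For $L\subseteq A^b$, the submodule $L^{[p]}$ is generated by the $z^{[p]}$ with $z\in L$. Since Frobenius is flat on $A$, this operation commutes with kernels, finite intersections and colons.

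Let $I$ be a proper ideal and $P$ a finite free resolution of $A/I$ with $P_0=A$. Then $P^{[p]}$ resolves $A/I^{[p]}$. Choose a \emph{comparison map} $P^{[p]}\to P$, that is, a chain map which is the identity in degree zero. Fix $j$ and dualize at $P_{n-j}=A^b$. We obtain consecutive differentials $\delta,\beta$ and a $b\times b$ matrix $\gamma$ such that
$$B:=\im\delta\subseteq Z:=\ker\beta\subseteq A^b,\qquad \gamma B\subseteq B^{[p]},\qquad \gamma Z\subseteq Z^{[p]}.$$
For a submodule $L\subseteq Z$, set
\begin{equation}\label{plus}
L^+=\{z\in\ker\beta\mid \gamma z\in L^{[p]}\}.
\end{equation}
We call $L$ \emph{stable} if $L\subseteq L^+$.

\begin{lemma}\label{dictionary}
Let $H=H^j_{\fn}(A/I)$, and let $L$ range over the submodules with $B\subseteq L\subseteq Z$.
\begin{enumerate}[(i)]
\item The $F$-stable submodules of $H$ correspond bijectively to the stable $L$.
\item $H$ is anti-nilpotent if and only if $L^+=L$ for all stable $L$.
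\item The Matlis dual of $H/\langle F(H)\rangle$ is $B^+/B$.
\item $F$ is injective on $H$ if and only if $L^+=Z$ implies $L=Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
By local duality, $H^\vee=\Ext_A^{n-j}(A/I,A)=Z/B$. The Frobenius functor $\mathscr F_A$ commutes with Matlis duality on Artinian modules \cite[Lemma 4.1]{L97}. The linearization $\mathscr F_A(H)\to H$ of $F$ is the natural map $H^j_{\fn}(A/I^{[p]})\to H$ (see \cite[Section 2]{L06}), whose dual is $\gamma\colon Z/B\to Z^{[p]}/B^{[p]}$.

Let $V\subseteq H$ be the annihilator of $L/B$. The map $\mathscr F_A(V)\to H$ has image $\langle F(V)\rangle$, and its dual $Z/B\to Z^{[p]}/L^{[p]}$ has kernel $L^+/B$. Hence $\langle F(V)\rangle$ is the annihilator of $L^+/B$. All four assertions follow; for (iv), note that the kernel of $F$ is a submodule.
\end{proof}

\begin{lemma}\label{present}
Suppose that $\widehat R=A/I$ and $R'/\fm'^N\cong R/\fm^N$, where $N\ge2$. Then $\widehat{R'}\cong A/J$ for an ideal $J$ with $J+\fn^N=I+\fn^N$.
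\end{lemma}
\begin{proof}
The field $k$ is formally smooth over $\mathbb F_p$ \cite[Theorem 26.9]{Mat86}, so the surjection $A\to R'/\fm'^N$ lifts to $A\to\widehat{R'}$. The lift is surjective because $N\ge2$. Let $J$ be its kernel.
\end{proof}

\section{On limits of submodules}

Fix $n$, a nonprincipal ultrafilter on $\mathbb N$, and fields $k_i$ of characteristic $p$. ``Almost all $i$'' refers to this ultrafilter, and sequences need only be defined for almost all $i$. We write $t_i\to\infty$ if each integer is smaller than almost all $t_i$.

Let $K$ be the ultraproduct of the $k_i$. Put $A_i=k_i[[X]]$ and $A=K[[X]]$, where $X=X_1,\dots,X_n$. The maximal ideal of each of these rings is denoted by $\fn$. We also write $\fn^t$ for the set of vectors with entries in $\fn^t$, where $\fn^t=(1)$ for $t\le0$ and $\fn^\infty=0$. The homogeneous part of degree $t$ of a vector or matrix $z$ is $z^{(t)}$.

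Passing to classes coefficient by coefficient defines a surjective ring homomorphism
$$\lim\colon\prod_iA_i\to A.$$
Note that $\lim z_i\in\fn^t$ if and only if $z_i\in\fn^t$ for almost all $i$. The matrices in a sequence always have a fixed size, and we denote their limit by dropping the index. For submodules $L_i\subseteq A_i^b$, let $\lim L_i\subseteq A^b$ be the submodule of all $\lim z_i$ with $z_i\in L_i$. Limits commute with sums and with images of matrices. If $L=\lim L_i$, a \emph{generating sequence} is a sequence of matrices $\alpha_i$ with columns in $L_i$ such that $\im\alpha=L$. One always exists, since $A$ is Noetherian.

\begin{lemma}\label{frob}
If $L=\lim L_i$, then $L^{[p]}=\lim L_i^{[p]}$.
\end{lemma}
\begin{proof}
The inclusion $\subseteq$ is clear. Take a generating sequence $\alpha_i$ and fix $t$. For any $z_i\in L_i$ there are $w_i$ with $\lim(z_i-\alpha_iw_i)=0$. Hence $L_i\subseteq\im\alpha_i+\fn^t$ for almost all $i$. Thus $\lim L_i^{[p]}\subseteq L^{[p]}+\fn^t$ for every $t$, and Krull's intersection theorem applies.
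\end{proof}

Let $\mathbf S$ be the ultraproduct of the polynomial rings $k_i[X]$. The inclusion $K[X]\subseteq\mathbf S$ is flat by a theorem of van den Dries and Schmidt \cite[Section 1]{vdDS84}. Given a graded submodule $E\subseteq K[X]^b$, let $E_i\subseteq k_i[X]^b$ be generated by homogeneous representatives of finitely many homogeneous generators of $E$. The ultraproduct of the $E_i$ is $E\mathbf S$, so different choices give the same $E_i$ for almost all $i$. A finite graded free resolution of $K[X]^b/E$ stays exact over $\mathbf S$, so its representatives are exact for almost all $i$. Consequently $E_i$ and $E$ have the same Hilbert function for almost all $i$.

For $L\subseteq A^b$, let $\ini(L)\subseteq K[X]^b$ be the graded module of initial forms. Its degree $t$ part is $\{z^{(t)}\mid z\in L\cap\fn^t\}$. Suppose that $L=\lim L_i$ and put $E=\ini(L)$. By lifting elements whose initial forms generate $E$, we see that $E_i\subseteq\ini(L_i)$ for almost all $i$.

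\begin{definition}
The \emph{threshold} $t_i$ of $L_i$ is the least degree in which $E_i$ and $\ini(L_i)$ differ, or $\infty$ if there is none. We say that $L_i$ converges \emph{strictly} to $L$ if $t_i=\infty$ for almost all $i$. Equivalently, $A_i^b/L_i$ and $A^b/L$ have the same Hilbert function for almost all $i$.
\end{definition}

We always have $t_i\to\infty$. Indeed, for fixed $t$ and $z_i\in L_i\cap\fn^t$, the class of $(z_i^{(t)})$ is $(\lim z_i)^{(t)}$, which lies in $E$.

\begin{lemma}\label{division}
Let $\alpha_i$ be a generating sequence for $L=\lim L_i$, and let $t_i$ be the thresholds. There is a constant $c$ such that, for almost all $i$ and all $s$,
$$L_i\cap\fn^s\subseteq\alpha_i(\fn^{s-c})+\fn^{t_i}\quad\text{and}\quad L_i^{[p]}\cap\fn^s\subseteq\alpha_i^{[p]}(\fn^{s-c})+\fn^{pt_i}.$$
\end{lemma}
\begin{proof}
Choose finitely many $g_l\in L$ whose initial forms generate $E$, and let $c_1$ bound their orders. Lift them to $g_{l,i}\in\im\alpha_i$. For almost all $i$ the lifts have the same orders, and their initial forms generate $E_i$. If an element of $L_i$ has order $s<t_i$, we can raise its order by subtracting a combination of the $g_{l,i}$ with coefficients in $\fn^{s-c_1}$. Repeating this, and using completeness if $t_i=\infty$, gives the first inclusion with $c=c_1$.

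Put $r=\lfloor(s-n(p-1))/p\rfloor$, so that $\fn^s\subseteq(\fn^r)^{[p]}$. By flatness of Frobenius,
$$L_i^{[p]}\cap\fn^s\subseteq(L_i\cap\fn^r)^{[p]}\subseteq\alpha_i^{[p]}(\fn^{p(r-c_1)})+\fn^{pt_i}.$$
Thus $c=pc_1+(n+1)(p-1)$ works for both inclusions.
\end{proof}

The next lemma is a form of the Artin-Rees lemma that applies in degrees tending to infinity.

\begin{lemma}\label{AR}
Let $\theta_i,\eta_i$ be matrices with the same number of rows, and put $G=\ini(\theta^{-1}(\im\eta))$. Let $c_0\ge0$ be fixed, let $t_i\ge0$ be integers, and let $s_i\to\infty$. Suppose that
$$z_i\in\fn^{t_i},\qquad w_i\in\fn^{t_i-c_0},\qquad\theta_iz_i-\eta_iw_i\in\fn^{t_i+s_i}.$$
Then $z_i^{(t_i)}\in G_i$ for almost all $i$.
\end{lemma}
\begin{proof}
Put $M=\im\theta+\im\eta$. By Artin-Rees there is $c\ge1$ with $M\cap\fn^{t+c}\subseteq\fn^{t+1}M$ for all $t\ge0$. If $z\in\fn^t$ and $\theta z-\eta w\in\fn^{t+c}$, then $z\in\theta^{-1}(\im\eta)+\fn^{t+1}$, and therefore $z^{(t)}\in G$.

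Consider the following linear system over $K[X]$, in unknown vectors $\zeta_0,\dots,\zeta_{c-1}$ and $\omega_{-c_0},\dots,\omega_{c-1}$:
$$\sum_{0\le l\le r}\theta^{(r-l)}\zeta_l=\sum_{-c_0\le l\le r}\eta^{(r-l)}\omega_l\qquad(-c_0\le r<c).$$
Every solution is a sum of solutions in which, for some $t$, each $\zeta_l$ and $\omega_l$ is homogeneous of degree $t+l$. For such a solution we have $\zeta_0\in G$. This is trivial if $t<0$, and otherwise it follows from the first paragraph with $z=\sum\zeta_l$ and $w=\sum\omega_l$.

By flatness, every solution over $\mathbf S$ is an $\mathbf S$-linear combination of solutions over $K[X]$, and so has $\zeta_0\in G\mathbf S$. The classes of the sequences $(z_i^{(t_i+l)})$ and $(w_i^{(t_i+l)})$ form a solution over $\mathbf S$. This proves the lemma.
\end{proof}

Part (iii) below is a version for limits of the lifting of syzygies in \cite{E74,D21}.

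\begin{proposition}\label{strict}
Suppose that $L_i$ converges strictly to $L$, and let $\alpha_i$ be a generating sequence.
\begin{enumerate}[(i)]
\item $\im\alpha_i=L_i$ for almost all $i$.
\item If $\theta_i$ are matrices and $Q_i\subseteq\theta_i^{-1}(L_i)$ are submodules with limit $\theta^{-1}(L)$, then $Q_i$ converges strictly.
\item $\ker\alpha_i$ converges strictly to $\ker\alpha$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (i) is Lemma \ref{division} with $s=0$.

For (ii), let $G=\ini(\theta^{-1}(L))$ and suppose that almost all thresholds $t_i$ of $Q_i$ are finite. Choose $z_i\in Q_i\cap\fn^{t_i}$ with $z_i^{(t_i)}\notin G_i$. By Lemma \ref{division}, $\theta_iz_i=\alpha_iw_i$ with $w_i\in\fn^{t_i-c}$. This contradicts Lemma \ref{AR}.

For (iii), let $v=\lim v_i\in\ker\alpha$. Then $\alpha_iv_i\in L_i$ has limit zero, so Lemma \ref{division} gives $v_i'$ with $\alpha_iv_i'=\alpha_iv_i$ and $\lim v_i'=0$. Thus $v=\lim(v_i-v_i')$, and we conclude that $\lim\ker\alpha_i=\ker\alpha$. Now apply (ii) to the zero submodule, with $\theta_i=\alpha_i$.
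\end{proof}

We now bring in Frobenius. Let $\beta_i$ be matrices with $b$ columns and let $\gamma_i$ be $b\times b$ matrices. Define $(-)^+$ and stability by \eqref{plus}, both over $A_i$ and over $A$. By Lemma \ref{frob}, a limit of stable submodules is stable.

\begin{proposition}\label{key}
Let $L_i\subseteq\ker\beta_i$ be stable submodules with limit $L$, and assume that $L^+/L$ has finite length.
\begin{enumerate}[(i)]
\item $L_i$ converges strictly to $L$.
\item If $L_i'\subseteq\ker\beta_i$ are stable and also have limit $L$, then $L_i'=L_i$ for almost all $i$.
\item If $L^+=L$, then $L_i^+=L_i$ for almost all $i$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\alpha_i$ be a generating sequence for $L=\lim L_i$. Put $E=\ini(L)$ and $G=\ini(L^+)$.

(i) Suppose that almost all thresholds $t_i$ are finite, and choose $z_i\in L_i\cap\fn^{t_i}$ with $z_i^{(t_i)}\notin E_i$. Since $L_i$ is stable, $\gamma_iz_i\in L_i^{[p]}\cap\fn^{t_i}$. Lemma \ref{division} gives $w_i\in\fn^{t_i-c}$ such that
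$$\begin{pmatrix}\beta_i\\ \gamma_i\end{pmatrix}z_i-\begin{pmatrix}0\\ \alpha_i^{[p]}\end{pmatrix}w_i\in\fn^{pt_i}.$$
Since $(p-1)t_i\to\infty$, Lemma \ref{AR} shows that $z_i^{(t_i)}\in G_i$ for almost all $i$.

On the other hand, $G/E$ has finite length, so it vanishes in all degrees beyond some $t_0$. For almost all $i$ we have $E_i\subseteq G_i$, and these modules have the Hilbert functions of $E$ and $G$. So they agree beyond degree $t_0$. Since $t_i\to\infty$, this is a contradiction.

(ii) The modules $L_i+L_i'$ are stable with limit $L$, so they converge strictly by (i). The $\alpha_i$ form a generating sequence for them as well. Proposition \ref{strict}(i) gives $L_i+L_i'=\im\alpha_i\subseteq L_i$ for almost all $i$. The reverse inclusion follows by symmetry.

(iii) The modules $L_i^+$ are stable, because $\gamma_iL_i^+\subseteq L_i^{[p]}\subseteq(L_i^+)^{[p]}$. By Lemma \ref{frob}, $L\subseteq\lim L_i^+\subseteq L^+=L$. Now apply (ii).
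\end{proof}

\section{Finite determinacy of $F$-full and $F$-anti-nilpotent singularities}

We keep the notation of Section 3. We first pass from a limit to the terms of the sequence.

\begin{theorem}\label{limit}
Let $I_i\subseteq A_i$ be proper ideals converging strictly to $I$. Put $R_i=A_i/I_i$ and $S=A/I$. The following hold for almost all $i$.
\begin{enumerate}[(i)]
\item If $S$ is $F$-anti-nilpotent, then so is $R_i$, and each $H^j_{\fn}(R_i)$ has at most as many $F$-stable submodules as $H^j_{\fn}(S)$.
\item If $S$ is $F$-full, then so is $R_i$.
\item If $S$ is almost $F$-full, then the Matlis duals of $H^j_{\fn}(R_i)$ and $H^j_{\fn}(S)$ have the same Hilbert function for every $j$.
\item If $S$ is almost $F$-full and $F$-injective, then $R_i$ is $F$-injective.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $P$ be the minimal free resolution of $S$. Lift its first differential to a generating sequence for $I=\lim I_i$. By Proposition \ref{strict}, the images are the $I_i$, and the kernels converge strictly to the image of the second differential. Continue in this way. At the last step the kernels converge strictly to zero, so almost all of them vanish. We obtain free resolutions of the $R_i$ whose differentials have those of $P$ as limits.

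Choose a comparison map for each $R_i$. Their limit is a comparison map for $S$. Fix $j$ with $0\le j\le n$. In the notation of Section \ref{dual}, we now have matrices $\delta_i,\beta_i,\gamma_i$ for $R_i$ whose limits are the matrices $\delta,\beta,\gamma$ for $S$. In particular $\lim B_i=B$ and $\lim Z_i\subseteq Z$. We use Lemma \ref{dictionary} throughout.

(i) Let $L_i$ be any stable submodules with $B_i\subseteq L_i\subseteq Z_i$. Their limit $L$ is stable and lies between $B$ and $Z$, so $L^+=L$. By Proposition \ref{key}(iii), $L_i^+=L_i$ for almost all $i$. If almost all $H^j_{\fn}(R_i)$ failed to be anti-nilpotent, we could choose the $L_i$ to violate this.

By Theorem \ref{known}(i), $H^j_{\fn}(S)$ has a finite number $r$ of $F$-stable submodules. If almost all $H^j_{\fn}(R_i)$ had more, we could form $r+1$ sequences $L_i$ as above with pairwise distinct terms. Two of them would have the same limit, contradicting Proposition \ref{key}(ii).

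(ii) Here $B^+=B$. Apply Proposition \ref{key}(iii) to $L_i=B_i$.

(iii) By Proposition \ref{key}(i), $B_i$ converges strictly to $B$. The same holds for $j-1$ in place of $j$, which says that $\im\beta_i$ converges strictly to $\im\beta$. (For $j=0$ we simply have $\beta_i=0$.) By Proposition \ref{strict}(iii), $Z_i$ converges strictly to $Z$.

Let $\theta_i$ be a generating sequence for $Z=\lim Z_i$. Then $Z_i/B_i$ is the quotient of a free module by $Q_i=\theta_i^{-1}(B_i)$, for almost all $i$. The module $Q_i$ is the projection of the kernel of the block matrix $(\theta_i\ \,\delta_i)$, and these block matrices also form a generating sequence for $Z$. Hence $\lim Q_i=\theta^{-1}(B)$ by Proposition \ref{strict}(iii). The convergence is strict by Proposition \ref{strict}(ii). So $Z_i/B_i$ and $Z/B$ have the same Hilbert function for almost all $i$.

(iv) Suppose that $B_i\subseteq L_i\subseteq Z_i$ and $\gamma_iZ_i\subseteq L_i^{[p]}$. We have just seen that $Z_i$ converges strictly to $Z$. Therefore $L=\lim L_i$ satisfies $\gamma Z\subseteq L^{[p]}$, and $F$-injectivity gives $L=Z$. So $Z=\lim Z_i$ has a generating sequence with columns in $L_i$. By Proposition \ref{strict}(i), $L_i=Z_i$ for almost all $i$. As in (i), it follows that $F$ is injective on almost all $H^j_{\fn}(R_i)$.
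\end{proof}

To apply this to a fixed ring, take all $k_i$ equal to one field $k$, and put $A_0=k[[X]]$. The limit of a constant sequence $L_0\subseteq A_0^b$ is $L_0A$. Since $K$ is usually larger than $k$, we need the following lemma.

\begin{lemma}\label{constant}
Let $R=A_0/I_0$ and $S=A/I_0A$. These rings have the same Hilbert function, and so do the Matlis duals of their local cohomology modules. If $R$ is $F$-full, almost $F$-full, $F$-injective, $F$-anti-nilpotent, or a domain, then so is $S$. In the $F$-anti-nilpotent case, $H^j_{\fn}(S)$ and $H^j_{\fn}(R)$ have the same number of $F$-stable submodules.
\end{lemma}
\begin{proof}
The map $A_0\to A$ is faithfully flat, and $\fn$ extends to $\fn$. So the matrices $\delta,\beta,\gamma$ for $R$ also serve for $S$, and $(L_0A)^+=L_0^+A$. This proves the assertions on Hilbert functions and on fullness. Write $B_0\subseteq Z_0$ for the modules attached to $R$.

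Suppose that a finite polynomial system over $A_0$ has a solution $y$ in $A$. Representatives of $y$ solve the system to any prescribed order, for almost all $i$. By Theorem \ref{known}(iii), for each $c$ there are exact solutions $y_i$ in $A_0$ with $\lim y_i\equiv y$ modulo $\fn^c$.

Assume that $R$ is $F$-anti-nilpotent, and let $L=\im\alpha$ be stable with $B_0A\subseteq L\subseteq Z_0A$. These conditions say that there are matrices $U,V$ with
$$\beta\alpha=0,\qquad\delta=\alpha U,\qquad\gamma\alpha=\alpha^{[p]}V.$$
This is a polynomial system over $A_0$ in the entries of $\alpha,U,V$. The image of an exact solution $\alpha_i$ over $A_0$ is one of the finitely many stable modules between $B_0$ and $Z_0$. So for each $c$, one of these modules $L_0$ satisfies $L+\fn^c=L_0A+\fn^c$. A single $L_0$ works for infinitely many $c$, and hence $L=L_0A$. Thus every stable $L$ is extended, and $L^+=L_0^+A=L$.

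Assume that $R$ is $F$-injective and that $L^+=Z_0A$. Replace the third equation by $\gamma\theta=\alpha^{[p]}V$, where $\theta$ is a fixed matrix with image $Z_0$. Now every exact solution has $\im\alpha_i=Z_0$. Hence $Z_0A\subseteq L+\fn^c$ for all $c$, and $L=Z_0A$.

Finally, assume that $I_0=(f_1,\dots,f_r)$ is prime and that $ab\in I_0A$. Approximating a solution of $ab=\sum f_ly_l$ shows that, for each $c$, one of $a,b$ lies in $I_0A+\fn^c$. So one of them lies in $I_0A$.
\end{proof}

\begin{theorem}\label{main}
For every local ring $(R,\fm)$ there is an integer $N$ such that the following hold for every $N$-perturbation $(R',\fm')$ of $R$.
\begin{enumerate}[(i)]
\item If $R$ is $F$-anti-nilpotent, then so is $R'$, and each $H^j_{\fm'}(R')$ has at most as many $F$-stable submodules as $H^j_{\fm}(R)$.
\item If $R$ is $F$-full, then so is $R'$.
\item If $R$ is almost $F$-full, then for all $j$ and $t$,
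$$\ell\big(0:_{H^j_{\fm'}(R')}\fm'^t\big)=\ell\big(0:_{H^j_{\fm}(R)}\fm^t\big).$$
\item If $R$ is almost $F$-full and $F$-injective, then $R'$ is $F$-injective.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $R=A_0/I_0$. Suppose that for each $i\ge2$ some $i$-perturbation of $R$ violates the conclusion. By Lemma \ref{present}, its completion is $A_0/J_i$ with $J_i+\fn^i=I_0+\fn^i$. Thus $\lim J_i=I_0A$. All the rings $A_0/J_i$, $R$ and $A/I_0A$ have the same Hilbert function, so the convergence is strict. Lemma \ref{constant} and Theorem \ref{limit} show that almost all $A_0/J_i$ satisfy the conclusion, a contradiction.
\end{proof}

The passage from stability to deformation in the next proof is that of De Stefani and Smirnov \cite{DS24}.

\begin{corollary}\label{stable}
Let $\mathbf P$ be one of the properties ``$F$-anti-nilpotent'', ``$F$-full'', and ``$F$-full and $F$-injective''. Let $(R,\fm)$ be a local ring.
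\begin{enumerate}[(i)]
\item If $x_1,\dots,x_r$ is a filter regular sequence and $R/(x_1,\dots,x_r)$ has $\mathbf P$, then for $N\gg0$ so does $R/(x_1+\varepsilon_1,\dots,x_r+\varepsilon_r)$, for all $\varepsilon_1,\dots,\varepsilon_r\in\fm^N$.
\item \cite{MQ18} If $x$ is a regular element and $R/(x)$ has $\mathbf P$, then so does $R$.
\end{enumerate}
\end{corollary}
\begin{proof}
By the main theorem of \cite{MQS20}, the two quotients in (i) have the same Hilbert function for $N\gg0$. So (i) follows from Theorem \ref{main}.

For (ii), assume that $R$ is complete and put $S=R/(x)$. Then $S[[T]]$ has $\mathbf P$. For $F$-anti-nilpotency this is Theorem \ref{known}(i). In the other cases it follows from
\begin{equation}\label{series}
H^{j+1}_{(\fm,T)}(S[[T]])=\bigoplus_{l\ge1}H^j_{\fm}(S)T^{-l},\qquad F(hT^{-l})=F(h)T^{-pl}.
\end{equation}
By (i), $R'=R[[T]]/(x-T^N)$ has $\mathbf P$ for $N\gg0$. This ring is finite and free over $R$. Its local cohomology is $H^j_{\fm}(R)\otimes_RR'$, and $\langle F(V\otimes R')\rangle=\langle F(V)\rangle\otimes R'$ for every submodule $V\subseteq H^j_{\fm}(R)$. Hence $\mathbf P$ descends to $R$.
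\end{proof}

\begin{remark}
The proof of (ii) applies equally to $F$-injectivity and to $F$-purity. By \cite{SS26} and \cite{F83}, neither of these properties is preserved by all small perturbations. Thus the fullness hypothesis in Theorem \ref{main}(iv) cannot be dropped, and the conclusion of Theorem \ref{B} cannot be improved to $F$-purity.
\end{remark}

\section{Domains and $F$-pure rings}

In this section we use Proposition \ref{key} with $b=1$, $\beta_i=0$ and $\gamma_i=u_i\in A_i$. In this case $L^+=L^{[p]}:u$.

\subsection{Hilbert functions of domains}
For domains, Frobenius shows that the hypothesis on Hilbert functions is automatic.

\begin{proposition}\label{prime}
Suppose that $I=\lim I_i$ is a prime ideal, and that $\dim A_i/I_i\ge\dim A/I$ for almost all $i$. Then $I_i$ converges strictly to $I$.
\end{proposition}
\begin{proof}
Let $h$ be the height of $I$. If $h=0$, then almost all $I_i$ are zero, so assume that $h>0$. Choose a regular sequence $f_1,\dots,f_h$ in $I$ and lifts $f_{l,i}\in I_i$. Put
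$$\fa_i=(f_{1,i},\dots,f_{h,i}),\qquad u_i=(f_{1,i}\cdots f_{h,i})^{p-1},\qquad\fb_i=\fa_i:I_i.$$
The ideals $\fa_i$ are stable, and their limit $\fa=(f_1,\dots,f_h)$ satisfies $\fa^{[p]}:u=\fa$. By Proposition \ref{key}(i), $\fa_i$ converges strictly. In particular, for almost all $i$ we have
$$\dim A_i/\fa_i=n-h\le\dim A_i/I_i.$$
So $I_i$ lies in a minimal prime of $\fa_i$, and $\fb_i\supsetneq\fa_i$.

The ideals $\fb_i$ are stable as well. Indeed, $u_i\fb_iI_i^{[p]}\subseteq u_i\fa_i\subseteq\fa_i^{[p]}$, so that $u_i\fb_i\subseteq\fa_i^{[p]}:I_i^{[p]}=\fb_i^{[p]}$. By Proposition \ref{key}(ii), $\lim\fb_i\ne\fa$.

Choose $y_i\in\fb_i$ whose limit $y$ is not in $\fa$. Then $\fa:y$ is a proper ideal containing $I$. Its associated primes are associated to $\fa$, so they have height $h$. Since $I$ is a prime of height $h$, we get $\fa:y=I$. Now apply Proposition \ref{strict}(ii) with $L_i=\fa_i$, $\theta_i=y_i$ and $Q_i=I_i$.
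\end{proof}

\begin{corollary}\label{domain}
Let $(R,\fm)$ be a local ring such that $\widehat R$ is a domain. For $N\gg0$, every local ring $(R',\fm')$ with $R'/\fm'^N\cong R/\fm^N$ and $\dim R'\ge\dim R$ is an $N$-perturbation of $R$. In particular, Theorem \ref{main} applies to it.
\end{corollary}
\begin{proof}
Write $\widehat R=A_0/I_0$. If the assertion fails, Lemma \ref{present} gives ideals $J_i$ with limit $I_0A$, such that each $A_0/J_i$ has dimension at least $\dim R$ and a Hilbert function different from that of $R$. By Lemma \ref{constant}, $A/I_0A$ is a domain with the Hilbert function of $R$. This contradicts Proposition \ref{prime}.
\end{proof}

\begin{example}
The Artinian rings $R'=R/\fm^N$ show that the hypothesis on dimension is needed. It is not enough for reducible rings. The ring $k[[X,Y]]/(XY)$ is $F$-pure. For $N\ge2$, the ring $k[[X,Y]]/(XY,X^N)$ has the same dimension and the same $N$-th truncation, but Frobenius is nilpotent on its nonzero $H^0_{\fm}$. So it is neither $F$-full nor $F$-injective.
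\end{example}

\subsection{A uniform bound}
We use Fedder's criterion \cite[Theorem 1.12]{F83}: a quotient $A/I$ of a regular local ring $(A,\fn)$ is $F$-pure if and only if $I^{[p]}:I\not\subseteq\fn^{[p]}$.

\begin{theorem}\label{uniform}
Given $p$ and $n$, there is an integer $N$ such that every $N$-perturbation of every $F$-pure local ring of characteristic $p$ and embedding dimension at most $n$ is $F$-anti-nilpotent.
\end{theorem}
\begin{proof}
Suppose not. Completion preserves $F$-purity, so Lemma \ref{present} gives fields $k_i$ and ideals $I_i,J_i\subseteq A_i$ with $I_i+\fn^i=J_i+\fn^i$, such that:
\begin{itemize}
\item $A_i/I_i$ is $F$-pure;
\item $A_i/J_i$ has the same Hilbert function as $A_i/I_i$;
\item $A_i/J_i$ is not $F$-anti-nilpotent.
\end{itemize}
The sequences $I_i$ and $J_i$ have the same limit $I$.

Choose $u_i\notin\fn^{[p]}$ with $u_iI_i\subseteq I_i^{[p]}$. Only finitely many monomials lie outside $\fn^{[p]}$, so $u\notin\fn^{[p]}$. By Lemma \ref{frob}, $uI\subseteq I^{[p]}$. Thus $A/I$ is $F$-pure, and hence $F$-anti-nilpotent by Theorem \ref{known}(ii).

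We claim that $I^{[p]}:u=I$. If $uz\in I^{[p]}$, then $u\in I^{[p]}:z^p=(I:z)^{[p]}$. As $u\notin\fn^{[p]}$, this forces $z\in I$, which proves the claim.

By Proposition \ref{key}(i), $I_i$ converges strictly to $I$. Comparing Hilbert functions, so does $J_i$. By Theorem \ref{limit}(i), almost all $A_i/J_i$ are $F$-anti-nilpotent, a contradiction.
\end{proof}

We finish by showing that Theorem \ref{uniform} fails for $F$-anti-nilpotent rings. The ring $S$ below is that of Enescu and Hochster \cite[Example 2.16]{EH08}.

\begin{example}\label{nonuniform}
Let $k=\mathbb F_p(a,b)$, and let $W$ be the $2p$-th Veronese subring of $k[[X,Y]]$. Put
$$g=Y^{2p}+aX^pY^p-bX^{2p},\qquad S=W/(g).$$
Then $S=k+s\,k''[[s]]$, where $s=X^{2p}$ and $k''=k[y]/(y^{2p}+ay^p-b)=\mathbb F_p(a,y)$. Hence
$$H^1_{\fm}(S)=(k''/k)\oplus\bigoplus_{l\ge1}k''s^{-l}.$$
Let $w=y^p$ and $k'=k(w)=\mathbb F_p(a,w)$. This is a quadratic Galois extension of $k$, with involution $w\mapsto-a-w$. We have $k''^p=\mathbb F_p(a^p,w)$. An element of $k''^p\cap k$ is fixed by the involution, so it lies in
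$$\mathbb F_p(a^p,w)\cap\mathbb F_p(a^p,a+w)=k'^p.$$
Since $k'/k$ is separable, it lies in $k^p$. Thus $S$ is $F$-injective. On the other hand, the $F$-stable submodule $k''/k$ is not full, because $F$ maps it into $k'/k$. By \eqref{series}, $S[[T]]$ is not $F$-anti-nilpotent.

For $N\ge2$ prime to $p$, let $R_N=W[[T]]/(g-T^N)$. This is an $F$-finite Cohen-Macaulay ring of dimension two. The quotient $R_N/(T)=S$ is $F$-injective, and $R_N[1/T]$ is regular, being \'etale over $W[1/g]$. So $R_N$ is $F$-rational \cite[Proposition 2.13]{FW89}. Its only nonzero local cohomology module then has injective Frobenius action and no proper nonzero $F$-stable submodule \cite{Sm97}. Hence $R_N$ is $F$-anti-nilpotent.

The associated graded ring of $W[[T]]$ is a domain, and $g-T^N$ has initial form $g$, of degree one. Thus $R_N$ and $S[[T]]$ have the same Hilbert function, and their embedding dimension is $2p+1$. They also have the same $N$-th truncation. So for arbitrarily large $N$, the $F$-anti-nilpotent ring $R_N$ has an $N$-perturbation that is not $F$-anti-nilpotent.
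\end{example}

\end{document}
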